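# Total variation on Wiener chaos: the limit law determines the exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $F_n$ be $\mathbb R^d$-valued Wiener polynomials of degree at most $q$ converging in law to an absolutely continuous limit. Nourdin, Nualart and Poly proved a bound $d_{TV}\le C\,d_{FM}^{\gamma}$. The best known exponent, due to Kosov and Zhukova, is $\gamma=1/(d(q-1)+2)$. We prove the bound for every $\gamma<s/(1+s)$, where $s\le 1$ is the $L^1$-smoothness of the limit density alone. This threshold is exact for every limit with $s<1$. We deduce that every $\gamma<1/(d(q-1)+1)$ is admissible outside one rigid algebraic class of limits. This class is empty when $d=2$ or $q=2$. For all $d,q\ge2$, no exponent above $1/(d(q-1)+1)$ is admissible in general.

## 1. Introduction

Let $\mathcal H_k$ be the $k$th Wiener chaos of an isonormal process $X$ over a separable Hilbert space $\mathfrak H$, and let $\mathcal P_q=\bigoplus_{k=0}^q\mathcal H_k$. Write $\Gamma_F=(\langle\nabla F_i,\nabla F_j\rangle)_{i,j}$ for the Malliavin matrix of a vector $F$.

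We write $\|\cdot\|$ for the total variation norm, so $d_{TV}(\mu,\nu)=\frac12\|\mu-\nu\|$. The Fortet–Mourier distance $d_{FM}(\mu,\nu)$ is the supremum of $\int\varphi\,d(\mu-\nu)$ over $1$-Lipschitz functions with $|\varphi|\le1$. Random vectors are identified with their laws inside these distances. Throughout,
$$D=d(q-1).$$

### Known results

The main theorem of Nourdin, Nualart and Poly [NNP, Theorem 4.1] concerns centered $F_n\in\mathcal P_q^d$, with $d,q\ge2$, such that $F_n\to F_\infty$ in law and $\inf_n\mathbb E\det\Gamma_{F_n}>0$. It states that $F_\infty$ has a density and that
$$d_{TV}(F_n,F_\infty)\le C\,d_{FM}(F_n,F_\infty)^\gamma .\tag{1}$$
The exponent has been improved several times.

| Source | Exponent in (1) |
|---|---|
| Nourdin–Nualart–Poly [NNP] | $\gamma<1/((d+1)(4D+3)+1)$ |
| Bogachev–Kosov–Zelenov [BKZ] | $\gamma<1/(4D+1)$ |
| Kosov–Zhukova, July 2026 [KZ1] | $\gamma<1/(2D+1)$ |
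| Kosov–Zhukova, August 2026 [KZ2] | $\gamma=1/(D+2)$ |

The last result assumes only that $F_\infty$ has a density, and it also covers log-concave measures. For $d=1$ its exponent is Kosov's $1/(q+1)$ [Ko]. In the other direction, [KZ1] records only the scalar obstruction $\gamma\le1/q$, and notes that there is no clear candidate for the sharp exponent for vectors.

The best of these bounds come from estimating the smoothness of *both* laws. However, $F_n$ can be much rougher than its limit. For a standard Gaussian $Z$, the variables $\frac nq((1+Z/n)^q-1)$ converge to $Z$, yet each has the same singularity as $Z^q$. We show that only the smoothness of the limit matters.

### New results

For a probability measure $\nu$ on $\mathbb R^d$, put
$$\omega_\nu(t)=\sup_{|a|\le t}\|\nu(\cdot-a)-\nu\|,\qquad s(\nu)=\sup\Big\{s\in[0,1]:\ \sup_{t>0}t^{-s}\omega_\nu(t)<\infty\Big\}.$$
Thus $s(\nu)$ is the Nikolskii–Besov smoothness of $\nu$ in $L^1$, capped at $1$. If $s(\nu)>0$, then $\nu$ has a density. Also, $\omega_\nu(\lambda t)\le(1+\lambda)\omega_\nu(t)$.

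**Theorem 1.** Let $d,q\ge1$, $0<s\le1$, $L>0$ and $0<\gamma<s/(1+s)$. There is $C=C(d,q,s,L,\gamma)$ with the following property. If a probability measure $\nu$ on $\mathbb R^d$ satisfies $\int|z|\,d\nu\le L$ and $\omega_\nu(t)\le Lt^s$ for all $t>0$, then
$$d_{TV}(F,\nu)\le C\,d_{FM}(F,\nu)^\gamma\qquad\text{for every }F\in\mathcal P_q^d .$$

No nondegeneracy of $F$ is assumed, and the exponent depends on neither $d$ nor $q$. For example, every $\gamma<1/2$ is admissible for a nondegenerate Gaussian limit. (For Gaussian limits of vectors whose components each lie in a single chaos, stronger regularization is known [HMP1].)

**Theorem 2.** Let $F\in\mathcal P_q^d$ have an absolutely continuous law $\nu$ with $s(\nu)<1$. Let $Z$ be an independent standard Gaussian vector. Then (1) fails for the sequence $F_n=F+2^{-n}Z$ and every $\gamma>s(\nu)/(1+s(\nu))$.

After centering, this sequence satisfies the hypotheses of [NNP]. Indeed, $\mathbb E\det\Gamma_{F_n}\ge\mathbb E\det\Gamma_F$, and absolute continuity is equivalent to $\mathbb E\det\Gamma_F>0$ by [NNP, Theorem 3.1].

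It remains to determine how small $s(\nu)$ can be. Call a polynomial map $f:\mathbb R^d\to\mathbb R^d$ of degree at most $q$ **exceptional** if both of the following hold:

- $\det \mathrm df=c\,\ell^{D}$ for some $c\ne0$ and some nonconstant affine function $\ell$;
- the restriction of $f$ to the hyperplane $\{\ell=0\}$ has rank $d-1$ at some point.

A law is exceptional if it is the image of the standard Gaussian measure on $\mathbb R^d$ under such a map.

**Theorem 3.** Let $d,q\ge2$, and let $F\in\mathcal P_q^d$ have an absolutely continuous law $\nu$.

(a) If $\nu$ is not exceptional, then $s(\nu)\ge1/D$. If $\nu$ is exceptional, then $s(\nu)=1/(D+1)$.

(b) There are no exceptional maps if $d=2$ or $q=2$.

(c) For all $d,q\ge2$, some such $F$ has $s(\nu)=1/D$.

Herry, Malicet and Poly proved that every limit in law of vectors in $\mathcal P_q^d$ is the law of a vector in $\mathcal P_q^d$, when $\dim\mathfrak H=\infty$ [HMP2, Theorem 3.1]. Theorems 1–3 therefore give the following.

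**Corollary 4.** Let $d,q\ge2$, and let $F_n\in\mathcal P_q^d$ converge in law to an absolutely continuous law $\nu$. Then (1) holds for every $\gamma<s(\nu)/(1+s(\nu))$. Unless $\nu$ is exceptional, and in particular whenever $d=2$ or $q=2$, it holds for every
$$\gamma<\frac1{d(q-1)+1}.$$
For every $d,q\ge2$ there is such a sequence for which all exponents above this threshold fail.

So for each limit law, either the exponent of [KZ2] is strictly improved, or it is shown to be optimal for that limit. Theorem 2 also closes the gap for $d=1$. For $q\ge2$, the law of $Z^q$ has $s(\nu)\le1/q$ by Lemma 9 below, so Kosov's exponent $1/(q+1)$ is optimal.

**What is not proved.** I do not know whether exceptional maps exist when $d,q\ge3$. In that range, the supremum of the exponents valid for all sequences is $1/(D+1)$ if they do not exist, and $1/(D+2)$ if they do. The endpoint $\gamma=s/(1+s)$ is not obtained, and the constant in Theorem 1 is not effective.

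**Method.** At a small scale $h$, we approximate $F$ by $P(Q)$, where $Q$ has boundedly many components and a nearly smooth law. This is a vector version of Kane's non-singular decomposition [Ka1, Ka2], and we prove it in full. O-minimality then confines the roughness of the law of $P(Q)$ to thin sets of bounded complexity. The mass of such sets is controlled by $\omega_\nu$ and $d_{FM}(F,\nu)$ alone.

## 2. Integration by parts along a sequence

In Sections 2, 3 and 5, all objects depend on a suppressed index $n$. We are given positive numbers $h=h_n\to0$, and we consider functions of a standard Gaussian vector whose finite dimension may depend on $n$.

Degrees, numbers of components, numbers of terms, exponents and constants do not depend on $n$. Statements are meant for large $n$. Tensors carry the Hilbert–Schmidt norm.

A polynomial $G$ is *bounded* if $\|G\|_2=O(1)$, and *moderate* if $\|G\|_2=O(h^{-A})$ for some $A$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(h^A)$ for every $A$.

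Hypercontractivity gives $\|\nabla^jG\|_p\le C_{j,p}\|G\|_2$. Hence, for $a'<a$,
$$\|G\|_2=O(h^a)\quad\Longrightarrow\quad |G|+|\nabla G|\le h^{a'}\ \text{ w.o.p.}\tag{2}$$

Fix $c>0$ and put $\Lambda=h^{-c}$. Let $\mathcal S(b)$ be the class of smooth tensor fields $H$, with all derivatives of polynomial growth, such that
$$\|\nabla^jH\|_p\le C_{j,p}\Lambda^{b+j}\qquad(j\ge0,\ p<\infty).$$
Tensor products of an element of $\mathcal S(b)$ with an element of $\mathcal S(b')$, and contractions between the two, lie in $\mathcal S(b+b')$. Both $\nabla$ and its Gaussian adjoint $\nabla^*$ map $\mathcal S(b)$ into $\mathcal S(b+1)$. For $\nabla^*$, this is Meyer's dimension-free inequality $\|\nabla^*u\|_{j,p}\le C_{j,p}\|u\|_{j+1,p}$ for Hilbert-valued Sobolev norms [Nu, Proposition 1.5.7].

On the space of symmetric $m\times m$ matrices, let $\chi_0$ be the convolution of the indicator of $\{M\ge\frac12I\}$ with a smooth probability density supported in $\{\|M\|_{op}\le\frac14\}$. Then $\chi_0=1$ on $\{M\ge\frac34I\}$, and $\chi_0=0$ outside $\{M\ge\frac14I\}$. Both $\chi_0(M)$ and $\chi_0(M)M^{-1}$ are bounded together with all their derivatives.

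For a bounded polynomial vector $Q=(Q_1,\dots,Q_m)$, set
$$\chi=\chi_0(\Lambda\Gamma_Q)\in\mathcal S(0),\qquad V_i=\chi\sum_j(\Gamma_Q^{-1})_{ij}\nabla Q_j\in\mathcal S(1).\tag{3}$$
Then $\partial_{V_i}Q_j=\chi\delta_{ij}$. If $m=0$, we put $\chi=1$.

**Lemma 5.** Let $k\ge1$ and $\rho(A)=\mathbb E[\chi^{2k}\mathbf 1_A(Q)]$. Then:

(a) $\|\partial^\alpha\rho\|\le C\Lambda^{2k}$ for $|\alpha|=k$;

(b) $\rho(A-y)\le2^k\rho(A)+C(|y|\Lambda^2)^k$ for all Borel sets $A$ and all $y\in\mathbb R^m$.

*Proof.* For $\psi\in C_b^\infty$, $H\in\mathcal S(b)$ and an integer $l\ge2$,
$$\mathbb E[\partial_i\psi(Q)\chi^lH]=\mathbb E[\partial_{V_i}(\psi(Q))\,\chi^{l-1}H]=\mathbb E[\psi(Q)\chi^{l-2}H'],$$
where $H'=\chi\nabla^*(HV_i)-(l-1)H\,\partial_{V_i}\chi\in\mathcal S(b+2)$. Applying this $k$ times gives (a).

For (b), take $0\le\psi\le1$ and put $f(t)=\mathbb E[\chi^{2k}\psi(Q+ty)]$. One integration by parts and Hölder's inequality give $|f'|\le C|y|\Lambda^2f^{1-1/k}$. Thus $f(1)^{1/k}\le f(0)^{1/k}+C|y|\Lambda^2$. Raise this to the power $k$ and approximate $\mathbf 1_A$ by such functions $\psi$. ∎

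## 3. A non-singular decomposition

**Proposition 6.** Let $G\in\mathcal P_k^l$ be moderate, and let $c,N>0$. Along a subsequence, there are $m\ge0$, a bounded $Q\in\mathcal P_k^m$, and polynomial maps $P:\mathbb R^m\to\mathbb R^l$ of bounded degree, such that
$$\|G-P(Q)\|_2=O(h^N)\qquad\text{and}\qquad\Gamma_Q\ge h^cI\ \text{ w.o.p.}$$

The scheme of the proof, regularization combined with an inverse theorem, follows Green–Tao [GT] and Kane [Ka1].

Let $\pi_k$ be the projection onto $\mathcal H_k$. Call $W\in\mathcal H_k$ *reducible* if $W=\pi_k\sum_iA_iB_i$, where the sum is finite and $A_i\in\mathcal H_{k_i}$, $B_i\in\mathcal H_{k-k_i}$ are moderate, with $0<k_i<k$. For $k=1$ this means $W=0$.

Call a bounded $Q\in\mathcal H_k^m$ *$c$-irreducible* if there is no subsequence along which
$$\|\lambda\cdot Q-W\|_2=O(h^c)$$
for some unit vectors $\lambda$ and some reducible $W$. This property passes to subsequences. It holds trivially if $m=0$.

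**Lemma 7.** The approximation $\|G-P(Q)\|_2=O(h^N)$ in Proposition 6 can be achieved with $Q=(Q^{(1)},\dots,Q^{(k)})$, where each block $Q^{(j)}\in\mathcal H_j^{m_j}$ is $c$-irreducible.

*Proof.* We use induction on $k$. For $k=0$, take $P$ constant. For $k\ge1$, consider representations
$$\pi_kG=MQ+W+O_{L^2}(h^N).$$
Here $Q\in\mathcal H_k^m$ is bounded, $M$ is a deterministic $l\times m$ matrix of norm $O(h^{-A})$, and the components of $W$ are reducible. For large $A$, one such representation is $M=h^{-A}I$, $Q=h^A\pi_kG$, $W=0$.

Suppose $Q$ is not $c$-irreducible. Pass to a subsequence and rotate $\mathbb R^m$ so that $Q_1=W'+h^cQ_1'$, with $W'$ reducible and $Q_1'\in\mathcal H_k$ bounded. Replace $Q_1$ by $Q_1'$, multiply the first column of $M$ by $h^c$, and absorb the multiple of $W'$ into $W$. This multiplies $\det(M^TM)$ by $h^{2c}$ and does not increase the norm of $M$.

After finitely many such steps, either $Q$ is $c$-irreducible or $\det(M^TM)=O(h^{2Nm})$. In the second case, a rotation makes one column of $M$ of size $O(h^N)$. We delete that column and the corresponding component of $Q$, which lowers $m$. So the procedure ends with a $c$-irreducible vector $Q^{(k)}$.

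Up to $O_{L^2}(h^N)$, the vector $G-MQ^{(k)}$ is now a fixed quadratic polynomial in finitely many moderate elements of $\mathcal P_{k-1}$. Apply the induction hypothesis to these elements, with a sufficiently large exponent in place of $N$. Hölder's inequality and hypercontractivity control the errors in the products. ∎

**Lemma 8.** Let $k\ge1$, and assume Proposition 6 in degree $k-1$. Let $G\in\mathcal P_k$ be bounded, and suppose that $\mathbb P(|\nabla G|\le h^a)\ge h^A$ for some $a,A>0$. Then, along a subsequence, there is a reducible $W$ with
$$\|\pi_kG-W\|_2=O\big(h^{a/2^{k+1}}\big).$$

*Proof.* For $k=1$, the gradient is constant and $W=0$ works. Let $k\ge2$. Put $\eta=h^a$ and $B=\{|\nabla G|\le\eta\}$.

*Step 1: a weight under which $\nabla G$ is small.* Fix an integer $l$ with $al/8\ge A+a$. For vectors $y_1,\dots,y_l$, put $g=(\partial_{y_1}G,\dots,\partial_{y_l}G)\in\mathcal P_{k-1}^l$.

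If the $y_j$ are independent standard Gaussian vectors, then at each fixed point $g$ has law $N(0,|\nabla G|^2I_l)$. So the averages over $y$ of
$$\|g\|_2^2,\qquad\mathbb E\big[|g|^2\mid B\big],\qquad\mathbb P\big(|g|\le\eta^{3/4},\ |\nabla G|>\eta^{1/2}\big)$$
are $O(1)$, $O(\eta^2)$ and $O(\eta^{l/4})$, respectively. Fix $y$ for which each quantity is at most four times its average. Then $\mathbb P(|g|\le\frac14\eta^{3/4})\ge\frac12h^A$.

Choose $c$ so that $\Lambda=h^{-c}$ satisfies $\Lambda^{2k+3}=\eta^{-1/2^{k+1}}$. Proposition 6 and (2) give a bounded $Q\in\mathcal P_{k-1}^m$ and a polynomial $P$ such that, w.o.p.,
$$|g-P(Q)|\le\tfrac14\eta^{3/4},\qquad\Lambda\Gamma_Q\ge I.$$
Let $w\in[0,1]$ be a smooth function of $P(Q)$, equal to $1$ when $|P(Q)|\le\frac12\eta^{3/4}$ and to $0$ when $|P(Q)|\ge\frac34\eta^{3/4}$. Then $\mathbb Ew\ge\frac14h^A$.

Put $\mathbb P_w=w\mathbb P/\mathbb Ew$, and let $\|\cdot\|_w$ be the norm of $L^2(\mathbb P_w)$. By Cauchy–Schwarz,
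$$\|\nabla G\|_w^2\le\eta+Ch^{-A}\eta^{l/8}\le C\eta.$$
Moreover, $\|H\|_w\le(4h^{-A})^{1/p}\|H\|_p$ for $p\ge2$. Taking $p$ large gives
$$\|H\|_w\le C\Lambda^{b+1}\qquad\text{for }H\in\mathcal S(b).\tag{4}$$

*Step 2: derivatives along the fibers of $Q$.* With the notation (3), define on tensor fields
$$\mathcal DH=\chi\nabla H-\sum_i\nabla Q_i\otimes\partial_{V_i}H .$$
This is $\chi$ times the gradient projected onto the orthogonal complement of the $\nabla Q_i$. In particular, $\mathcal Dw=0$ and $|\mathcal DG|\le|\nabla G|$. Both $\mathcal D$ and its adjoint
$$\mathcal D^*u=\nabla^*\Big(\chi u-\sum_iV_i\otimes\langle\nabla Q_i,u\rangle\Big)$$
map $\mathcal S(b)$ into $\mathcal S(b+2)$.

Since $\mathcal Dw=0$, integration by parts and (4) give, for $1\le j<k$,
$$\|\mathcal D^{j+1}G\|_w^2=\mathbb E_w\langle\mathcal D^jG,\mathcal D^*\mathcal D^{j+1}G\rangle\le C\Lambda^{2k+3}\|\mathcal D^jG\|_w.$$
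Starting from $\|\mathcal DG\|_w\le C\eta^{1/2}$, we obtain
$$\|\mathcal D^kG\|_w\le C\Lambda^{2k+3}\eta^{1/2^k}=C\eta^{1/2^{k+1}}.\tag{5}$$

*Step 3: evaluation at one point.* On the open set $\{\Lambda\Gamma_Q>\frac34I\}$ we have $\chi=1$. Induction on $j$ and the Leibniz rule show that on this set
$$\mathcal D^jG=\nabla^jG-\sum_i(\partial_{V_i}G)\,\nabla^jQ_i+T_j.$$
Here $T_1=0$, and $T_j$ is a finite sum of tensor products of two fields of positive order, with indices permuted. Each factor belongs to some $\mathcal S(b)$. For $j=k$, the middle sum vanishes because $\deg Q_i<k$.

The open set has $\mathbb P_w$-probability tending to $1$. By (4), (5) and Markov's inequality, it contains a point $x_0$ at which $|\mathcal D^kG|\le C\eta^{1/2^{k+1}}$ and all factors in $T_k$ are bounded by a fixed power of $1/h$. The tensor $\nabla^kG$ is constant, so
$$|\nabla^kG+T_k(x_0)|\le C\eta^{1/2^{k+1}}.$$
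Let $I_k$ denote the multiple Wiener integral. Then $\pi_kG=I_k(\nabla^kG)/k!$, and $I_k(S\otimes S')=\pi_k(I_j(S)I_{k-j}(S'))$ for tensors of orders $j$ and $k-j$. Hence $W=-I_k(T_k(x_0))/k!$ is reducible and has the required property. ∎

*Proof of Proposition 6.* We use induction on $k$. The case $k=0$ is trivial, so we may assume Lemma 8 in degrees $1,\dots,k$. Define
$$a_1=c',\qquad a_{j+1}=2^{j+2}(a_j+c'),$$
with $c'>0$ chosen so that $2a_{k+1}=c$. Take $Q$ from Lemma 7, with $c'$-irreducible blocks.

Suppose that $\Gamma_Q\ge h^cI$ does not hold w.o.p. Along a subsequence, the event $\min_{|\lambda|=1}|\nabla(\lambda\cdot Q)|<h^{a_{k+1}}$ then has probability at least a fixed power of $h$.

We have $|\nabla Q|\le h^{-1}$ w.o.p., and the unit sphere has a net of mesh $h^{a_{k+1}+1}$ whose size is polynomial in $1/h$. Therefore some deterministic unit vector $\lambda=(\lambda^{(1)},\dots,\lambda^{(k)})$ satisfies, for some $A$,
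$$\mathbb P\big(|\nabla(\lambda\cdot Q)|\le2h^{a_{k+1}}\big)\ge2h^A.$$

Let $j$ be the largest index with $|\lambda^{(j)}|\ge h^{a_j}$. It exists for large $n$, and we may assume that it is constant. Put $\widetilde G=\sum_{i\le j}\lambda^{(i)}\cdot Q^{(i)}$. The omitted terms have norm $O(h^{a_{j+1}})$, so (2) gives
$$\mathbb P\big(|\nabla\widetilde G|\le h^{a_{j+1}/2}\big)\ge h^A.$$
By Lemma 8, along a subsequence, $\lambda^{(j)}\cdot Q^{(j)}$ is within $O(h^{a_j+c'})$ of a reducible element. Dividing by $|\lambda^{(j)}|$ contradicts $c'$-irreducibility. ∎

## 4. Thin sets

"Definable" means definable in the o-minimal structure $\mathbb R_{\mathrm{an,exp}}$. This class contains the semialgebraic sets and the logarithm. It is closed under first-order constructions, including suprema and derivatives. We use the following standard facts; see [DM] for the first three.

**(O1)** In a definable family of functions of one variable, each member is $C^1$ and monotone on the intervals left after removing at most $C$ points. The number $C$ is uniform over the family. In particular, $\int|f'|\le C'\sup|f|$.

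**(O2)** A definable function on an open set is $C^1$ off a null set. The boundary of a definable set is null.

**(O3)** A definable family of nonempty sets has a definable selection.

**(O4)** If $f(a,u)$ is semialgebraic and integrable in $u$ for every $a$, then $a\mapsto\int f(a,u)\,du$ is definable [CLR, CM].

The constants in this section depend only on the definable family. They do not depend on its parameters, such as the coefficients of a polynomial of given degree.

**Lemma 9.** Let $\nu$ be a probability measure with density $p$. If a Borel set $A$ meets every line parallel to the coordinate vector $e_i$ in length at most $t$, then $\nu(A)\le2\omega_\nu(t)$.

*Proof.* Put $p_t(z)=t^{-1}\int_0^tp(z+ue_i)\,du$. Then $\|p-p_t\|_1\le\omega_\nu(t)$. On almost every line parallel to $e_i$,
$$t\sup p_t\le t\int|\partial_ip_t|=\int|p(\cdot+te_i)-p|.$$
Integrating over these lines gives $\int_Ap_t\le\omega_\nu(t)$. ∎

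**Lemma 10.** Let $A\subset\mathbb R^d$ belong to a fixed definable family and contain no open ball of radius $t\le1$. For probability measures $\mu,\nu$, with $\nu$ absolutely continuous,
$$\mu(A)\le C\omega_\nu(t)+d_{FM}(\mu,\nu)/t.$$

*Proof.* Assume $A\neq\emptyset$, and put $u=\operatorname{dist}(\cdot,\partial A)$. Then $u<t$ on $A$. The test function $(t-\operatorname{dist}(\cdot,A))_+$ gives
$$\mu(A)\le\nu(u<2t)+d_{FM}(\mu,\nu)/t.$$
By (O2), $|\nabla u|=1$ almost everywhere. So, up to a null set, $\{u<2t\}$ is covered by the sets
$$A_i=\{u<2t,\ |\partial_iu|\ge d^{-1/2}\},\qquad 1\le i\le d.$$
By (O1) applied to $\min(u,2t)$, the set $A_i$ meets each line parallel to $e_i$ in length at most $Ct$. Now apply Lemma 9. ∎

The next lemma is a form of Yomdin's quantitative Sard theorem [Y].

**Lemma 11.** Let $P:\mathbb R^m\to\mathbb R^d$ be a polynomial, and let $R,\lambda>0$. The set
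$$K=\{P(u):\ |u|\le R,\ \ |\xi^T\mathrm dP(u)|\le\lambda\text{ for some unit vector }\xi\}$$
contains no ball of radius $CR\lambda$, where $C=C(m,d,\deg P)$.

*Proof.* Suppose $K$ contains a cube of side $t$. By (O3), choose a definable preimage $u(z)$ of each $z\in K$ that satisfies the stated conditions. Almost everywhere on the cube, $\mathrm dP(u(z))\,\mathrm du(z)=I$, so $|\mathrm du|\ge1/\lambda$. By (O1), the integral of $|\mathrm du|$ over the cube is at most $CRt^{d-1}$. Hence $t\le CR\lambda$. ∎

Now fix $m$, $d$, a bound for the degree of $P:\mathbb R^m\to\mathbb R^d$, and an integer $M\ge m+d$. For $0<r,\tau\le\frac12$, put
$$\Pi(u,v)=P(u)+\tau v,\qquad\phi_r(y)=c_0\,r^{-m-d}(1+|y|^2/r^2)^{-M},$$
where $c_0$ makes $\phi_r$ a probability density on $\mathbb R^{m+d}$. Let $p_b$ be the density of the image of $\phi_r(y-b)\,dy$ under $\Pi$.

The key point is that a single function controls the oscillation of all the densities $p_b$, with a loss that is only linear in $R/r$, however large $m$ is.

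**Lemma 12.** For $R\ge1$, $t>0$ and $1\le i\le d$, put
$$U(z)=\max_{|b|\le R}\left|\log\frac{1+p_b(z+te_i)}{1+p_b(z)}\right|.$$
These functions form a definable family. On every line parallel to $e_i$,
$$\int U\le Ct\Big(\frac Rr+\log\frac1{r\tau}\Big).$$

*Proof.* We have
$$p_b(z)=\tau^{-d}\int_{\mathbb R^m}\phi_r\Big(\big(u,\tfrac{z-P(u)}\tau\big)-b\Big)\,du.$$
By (O4), this is definable jointly in $z,b,r,\tau$ and the coefficients of $P$. It is at most $C(r\tau)^{-d}$. Since $|\nabla\phi_r|\le(M/r)\phi_r$, it is $C^1$ in $(z,b)$, and $|\nabla_bp_b|\le(M/r)p_b$. Thus $g(z,b)=\log(1+p_b(z))$ satisfies
$$0\le g\le C\log\frac1{r\tau},\qquad|\nabla_bg|\le\frac Mr.$$

Parametrize the line as $z(x)=z_0+xe_i$. By (O3), choose a definable maximizer $b(x)$ of $|\partial_{z_i}g(z(x),b)|$ over $|b|\le R$. Outside finitely many points, the chain rule gives
$$\max_{|b|\le R}|\partial_{z_i}g(z(x),b)|\le\Big|\frac{d}{dx}g(z(x),b(x))\Big|+\frac Mr|b'(x)|.$$
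By (O1), the integral of the right side over $\mathbb R$ is at most $C\log\frac1{r\tau}+CR/r$. Finally, $U(z(x))$ is at most the integral of the left side over $[x,x+t]$. Fubini's theorem finishes the proof. ∎

## 5. Proof of Theorem 1

By lowering $s$ slightly and enlarging $L$, we may assume $s<1$. It suffices to treat polynomials in finitely many Gaussian variables. Indeed, these are dense in $\mathcal P_q^d$, and under convergence in law $d_{FM}$ is continuous and $d_{TV}$ is lower semicontinuous.

Suppose the theorem is false. Then there are $F=F_n$ and $\nu=\nu_n$ satisfying its hypotheses, with $d_{TV}(F,\nu)>n\,d_{FM}(F,\nu)^\gamma$. Put
$$h=d_{FM}(F,\nu)^{1/(1+s)},$$
so that $0<h\to0$. The measures $\nu_n$ are tight, hence so are the laws of the $F_n$. By hypercontractivity and the Paley–Zygmund inequality, $F$ is bounded in $L^2$.

Fix $c>0$ so small that
$$s(1-4c)>\gamma(1+s),\qquad1-(d+3)c\ge s.$$
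We shall show that $d_{TV}(F,\nu)=O(h^{s(1-4c)})$ along a subsequence, which is a contradiction.

Proposition 6 gives $P$ and $Q$ with $\|F-P(Q)\|_2=O(h^{18})$ and $\Gamma_Q\ge h^cI$ w.o.p. Let $Z$ be an independent standard Gaussian vector in $\mathbb R^d$. Put $\tau=h^{17}$, and let $\mu$ be the law of $P(Q)+\tau Z$.

Both $\mu$ and the law of $P(Q)$ are within $2h^{1+s}$ of $\nu$ in $d_{FM}$. By Lemma 10, if $A$ belongs to a fixed definable family and contains no ball of radius $t\ge h$, then
$$\mu(A)+\mathbb P(P(Q)\in A)\le Ct^s.\tag{6}$$
For $t>1$ this is trivial.

**Step 1: $d_{TV}(F,\mu)=O(h^s)$.** W.o.p. we have
$$|Q|\le h^{-1},\qquad\Gamma_Q\ge h^cI,\qquad|\nabla(F-P(Q))|\le h^4.$$
Suppose that these hold and that $\Gamma_F\ge h^8I$ fails. Then some unit vector $\xi$ satisfies $|\nabla(\xi\cdot P(Q))|\le2h^4$. Hence $|\xi^T\mathrm dP(Q)|\le2h^{4-c/2}\le h^2$.

So $P(Q)$ lies in the set $K$ of Lemma 11 with $R=h^{-1}$ and $\lambda=h^2$. By (6), the inequality $\Gamma_F\ge h^8I$ fails with probability $O(h^s)$.

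Apply Lemma 5(a) to the vector $F$, with $k=1$ and $\Lambda=h^{-8}$. It shows that the law of $F$ is within $O(h^s)$ of a measure whose first derivatives have norm $O(h^{-16})$. Therefore
$$d_{TV}(F,F+\tau Z)\le Ch^s+C\tau h^{-16}=O(h^s).$$
Conditioning on all variables other than $Z$ gives
$$d_{TV}(F+\tau Z,\mu)\le C\,\mathbb E|F-P(Q)|/\tau=O(h).$$

**Step 2: $\mu$ is nearly a mixture of the densities $p_b$.** Put
$$\Lambda=R=h^{-c},\qquad r=h^{3c},\qquad k=\lceil1/c\rceil,\qquad M=m+d+k.$$
Then $(r\Lambda^2)^k\le h$. Let $\lambda_0$ be the law of $(Q,Z)$, so that $\mu=\Pi_*\lambda_0$. Let $\rho\le\lambda_0$ be the measure of Lemma 5 for the vector $(Q,Z)$. Since $\chi=1$ w.o.p., we have $\|\lambda_0-\rho\|=O(h)$.

For positive measures, write $\alpha\preceq\beta$ if $\alpha(A)\le C\beta(A)+Ch$ for all Borel sets $A$. This relation is transitive. It is preserved by taking images and by convolution with a probability measure.

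Let $T$ denote convolution with $\phi_r$. For $j\le k$, the $j$th absolute moment of $\phi_r$ is $O(r^j)$. The measure $(I-T)^k\rho$ is an average of $k$-fold differences of $\rho$. So the two parts of Lemma 5 give
$$\|(I-T)^k\rho\|\le C(r\Lambda^2)^k\le Ch,\qquad T\rho\preceq\rho.$$
In particular, $T^j\rho\preceq\rho$ for $j\le k$.

Set $\sigma_0=\sum_{j=0}^{k-1}(I-T)^j\rho$. Then
$$T\sigma_0=\rho-(I-T)^k\rho,\qquad|\sigma_0|\le C\sum_{j<k}T^j\rho\preceq\rho.$$
Let $\sigma$ be the restriction of $\sigma_0$ to $\{|b|\le R\}$. By (2), $\rho(|b|>R)=O(h)$, so $\|\sigma-\sigma_0\|=O(h)$. Hence $\|T\sigma-\lambda_0\|=O(h)$ and $T|\sigma|\preceq\lambda_0$.

Taking images under $\Pi$, and identifying densities with measures, we get
$$\Big\|\mu-\int p_b\,\sigma(db)\Big\|=O(h),\qquad\bar\mu:=\int p_b\,|\sigma|(db)\preceq\mu,\qquad\|\sigma\|\le C.\tag{7}$$

**Step 3: smoothness of $\mu$ at scale $h$.** Fix $0<t\le h$ and $i\le d$, and let $U$ be as in Lemma 12. Its integral on every line parallel to $e_i$ is at most $C_1h^{1-4c}$, where we take $C_1\ge1$. Consequently,
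$$\int_{|z|\le R}U\,dz\le CR^{d-1}h^{1-4c}\le Ch^s.$$
The same line bound shows that $\{U>\theta\}$ contains no ball of radius $C_1h^{1-4c}/\theta$. Since $s<1$, (6) yields
$$\int\min(1,U)\,d\mu=\int_0^1\mu(U>\theta)\,d\theta\le Ch^{s(1-4c)}.$$

For $|b|\le R$, the inequality $1-e^{-x}\le\min(1,x)$ gives
$$\big(p_b(z)-p_b(z+te_i)\big)_+\le(1+p_b(z))\min(1,U(z)).$$
We use this for $|z|\le R$, and the trivial bound $p_b(z)$ for $|z|>R$. The $L^1$ distance between two probability densities is twice the integral of the positive part of their difference. Therefore (7) gives
$$\|\mu(\cdot+te_i)-\mu\|\le Ch+C\int_{|z|\le R}U\,dz+2\int\min(1,U)\,d\bar\mu+2\bar\mu(|z|>R).$$
Here $\bar\mu\preceq\mu$, and $\mu(|z|>R)=O(h)$ by (2). Summing over the coordinate directions, we obtain $\omega_\mu(h)=O(h^{s(1-4c)})$.

**Step 4: conclusion.** Convolve $\mu$ and $\nu$ with a fixed smooth probability density, rescaled to have support in the ball of radius $h$. This gives
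$$\|\mu-\nu\|\le\omega_\mu(h)+\omega_\nu(h)+C\,d_{FM}(\mu,\nu)/h=O(h^{s(1-4c)}).$$
Together with Step 1, this is the required contradiction. ∎

## 6. Proof of Theorem 2

Write $\omega=\omega_\nu$ and $\nu_h=\nu*N(0,h^2I)$. Let $\varphi$ be bounded and $1$-Lipschitz, and put $\psi_a=\varphi(\cdot+a)-\varphi$. Since $|\psi_a|\le|a|$,
$$\Big|\int\big(\varphi(z+a)+\varphi(z-a)-2\varphi(z)\big)\,d\nu\Big|=\Big|\int\big(\psi_a(z)-\psi_a(z-a)\big)\,d\nu\Big|\le|a|\,\omega(|a|).$$
Averaging over the symmetric vector $a=hZ$ gives
$$d_{FM}(\nu_h,\nu)\le Ch\,\omega(h).\tag{8}$$

Suppose that (1) holds for some $\gamma>s(\nu)/(1+s(\nu))$. By (8) and the definition of $s(\nu)$, there is $t\in(s(\nu),1)$ such that $\|\nu_H-\nu\|\le CH^t$ for all $H\in2^{\mathbb Z}$.

Derivatives of the Gaussian kernel have integral zero. Hence $\|\partial_e\nu_H\|\le C_0\,\omega(H)/H$ for every unit vector $e$, and so
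$$\omega(h)\le2CH^t+C_0\frac hH\,\omega(H).$$
Take $H=2^lh$, with $l$ so large that $C_02^{-l(1-t)}\le\frac12$. For dyadic $h$, the function $u(h)=h^{-t}\omega(h)$ then satisfies
$$u(h)\le C'+\tfrac12u(2^lh).$$
Also $u(h)\le2$ for $h\ge1$. By iteration and the monotonicity of $\omega$, the function $u$ is bounded. This contradicts $t>s(\nu)$. ∎

## 7. Proof of Theorem 3

For $e_1,\dots,e_d\in\mathfrak H$, consider the *minor*
$$J(e_1,\dots,e_d)=\det(\partial_{e_j}F_i)_{i,j}\in\mathcal P_D.$$
Since $\mathbb E\det\Gamma_F>0$, the Cauchy–Binet formula shows that some minor is nonzero.

We use the Carbery–Wright inequality [CW] in the following form: if $k\ge1$ and $0\ne G\in\mathcal P_k$, then $\mathbb E|G|^{-\theta}<\infty$ for $0<\theta<1/k$.

### 7.1. Two lemmas

The device of freezing all but $d$ variables and counting preimages also underlies [KZ2].

**Lemma 13.** If a minor $J$ satisfies $\mathbb E|J|^{-\theta}<\infty$ with $0<\theta\le1$, then $s(\nu)\ge\theta/(1+\theta)$.

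*Proof.* We may take the $e_j$ orthonormal, since this only multiplies $J$ by a constant. Write $F=f(x)$ with $x_j=X(e_j)$. The coefficients of the polynomial $f$ are independent of $x$ and have all moments.

Fix $i$, and let $v$ be the $i$th column of the adjugate of $\mathrm df$. Then $\partial_vf_j=J\delta_{ij}$, and $\operatorname{div}v=0$ by Piola's identity. For $\varepsilon>0$, put
$$\psi(t)=\frac t{t^2+\varepsilon^2},\qquad\rho(A)=\mathbb E[J\psi(J)\mathbf 1_A(F)].$$
Then $\|\nu-\rho\|\le\varepsilon^\theta\,\mathbb E|J|^{-\theta}$. Integration by parts along $v$ gives
$$\|\partial_i\rho\|\le\mathbb E|\psi(J)\langle v,x\rangle|+\mathbb E|\psi'(J)\,\partial_vJ|.\tag{9}$$

The first term is $O(1/\varepsilon)$. For the second, note that $\partial_vJ$ is the Jacobian determinant of the map obtained from $f$ by replacing $f_i$ with $J$. By Bézout's theorem, each point has a bounded number of nondegenerate preimages under this map. The area formula gives
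$$\int_{|x|\le R}|\psi'(J)\,\partial_vJ|\,dx\le C\|\psi'\|_{L^1(\mathbb R)}\max_{|x|\le R}|f|^{d-1},$$
and $\|\psi'\|_{L^1}=2/\varepsilon$. Sum over unit annuli with the Gaussian weights, and take the expectation over the coefficients. This shows that the second term is also $O(1/\varepsilon)$.

Hence $\omega_\nu(h)\le C(\varepsilon^\theta+h/\varepsilon)$. Choose $\varepsilon=h^{1/(1+\theta)}$. ∎

Call $J$ a *pure power* if $J=c\,\ell^D$, with $c\ne0$ and $\ell\in\mathcal P_1$ nonconstant.

**Lemma 14.** Let $D\ge2$. If $0\ne J\in\mathcal P_D$ is not a pure power, then $\mathbb E|J|^{-\theta}<\infty$ for $0<\theta<1/(D-1)$.

*Proof.* If $J\in\mathcal P_{D-1}$, use Carbery–Wright. Otherwise, by polarization, the top kernel of $J$ has a nonzero pairing with $e^{\otimes D}$ for some unit vector $e$. So $J$ has degree $D$ in $x=X(e)$, with constant leading coefficient. Removing the second coefficient by a shift gives
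$$J=c\Big(\ell^D+\sum_{j=2}^Db_j\ell^{D-j}\Big)=c\prod_{i=1}^D(\ell-r_i).$$
Here $\ell=x+a$, and $a\in\mathcal P_1$, $b_j\in\mathcal P_j$ are jointly independent of $x$. By assumption, some $b_j$ is nonzero.

The complex roots $r_i$ sum to zero, so
$$\max_i|\ell-r_i|\ge\tfrac12\max_i|r_i|\ge C^{-1}|b_j|^{1/j}.$$
Consequently,
$$|J|^{-\theta}\le C|b_j|^{-\theta/j}\sum_i|\ell-r_i|^{-\theta(D-1)}.$$
Since $\theta(D-1)<1$, the Gaussian integral of the sum with respect to $x$ is bounded uniformly in $a$ and the $r_i$. Since $\theta<1$, Carbery–Wright gives $\mathbb E|b_j|^{-\theta/j}<\infty$. ∎

### 7.2. Proof of (a)

If some nonzero minor is not a pure power, Lemmas 13 and 14 give $s(\nu)\ge1/D$.

Suppose instead that every nonzero minor is a pure power. A linear space whose nonzero elements are all pure powers has dimension at most one. Indeed, for linearly independent $\ell,\ell'$, the polynomial $\ell^D-\ell'^D=\prod_{\zeta^D=1}(\ell-\zeta\ell')$ is nonzero and squarefree.

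Fix a nonzero minor $J=J(e_1,\dots,e_d)$. By multilinearity, replacing one $e_j$ with any $e\in\mathfrak H$ yields a constant multiple of $J$. Cramer's rule then gives $\partial_eF=\sum_ja_j(e)\,\partial_{e_j}F$, with deterministic $a_j(e)$. So the closed subspace $\{e:\partial_eF=0\}$ has codimension $d$.

It follows that $F=f(Z)$, where $Z$ is a standard Gaussian vector in $\mathbb R^d$ and $f$ is a polynomial of degree at most $q$. Its Jacobian determinant is a nonzero minor. We now denote it by $J=c\,\ell^D$.

*Suppose $f$ is not exceptional.* For $v$ as in Lemma 13, $\partial_v\ell$ is a constant multiple of a $(d-1)$-minor of the restriction of $\mathrm df$ to $\ker\mathrm d\ell$. It therefore vanishes on $\{\ell=0\}$ and is divisible by $\ell$. Hence $\partial_vJ=Jg$ for a polynomial $g$.

For $0<\theta<1/D$ we have
$$|\psi(t)|+|t\psi'(t)|\le2\varepsilon^{\theta-1}|t|^{-\theta}.$$
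So (9) improves to $\|\partial_i\rho\|\le C\varepsilon^{\theta-1}$. Thus $\omega_\nu(h)\le C(\varepsilon^\theta+h\varepsilon^{\theta-1})$. Taking $\varepsilon=h$ gives $s(\nu)\ge1/D$. This proves the first assertion of (a).

*Now let $\nu$ be the Gaussian image of an exceptional map $f$.* Lemma 13, with $\theta<1/D$, gives $s(\nu)\ge1/(D+1)$.

After permuting the components, $(\ell,\hat f)$ with $\hat f=(f_2,\dots,f_d)$ is an analytic coordinate system near some point of $\{\ell=0\}$. In these coordinates, $\partial f_1/\partial\ell$ equals $\ell^D$ times a nonvanishing function. Hence, locally,
$$f_1=g(\hat f)+\ell^{D+1}u(\ell,\hat f),\tag{10}$$
with $g,u$ analytic and $u\ne0$.

The part of a small compact neighborhood where $|\ell|\le t$ has Gaussian measure at least $t/C$. By (10), its image meets each line parallel to the first axis in length at most $Ct^{D+1}$. Lemma 9 gives $\omega_\nu(Ct^{D+1})\ge t/(2C)$. So $s(\nu)\le1/(D+1)$. ∎

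### 7.3. Proof of (b)

*The case $q=2$.* We use the midpoint argument known from Wang's theorem on quadratic maps [W]. Suppose $f$ is exceptional. Formula (10) also holds in a complex neighborhood. Since $D+1\ge3$, there are three distinct points $a_1,a_2,a_3\in\mathbb C^d\setminus\{\ell=0\}$ with the same image.

Because $f$ is quadratic,
$$0=f(a_i)-f(a_j)=\mathrm df\Big(\frac{a_i+a_j}2\Big)(a_i-a_j).$$
So the Jacobian determinant vanishes at each midpoint, that is, $\ell(a_i)+\ell(a_j)=0$ for all $i\ne j$. This forces $\ell(a_1)=0$, a contradiction.

*The case $d=2$.* We use a Newton polygon argument. Let $f=(u,v)$ have degree at most $q$ and Jacobian determinant $c\,\ell^{2q-2}$. Choose affine coordinates $(x,y)$ with $\ell=x$. We show that $f$ is constant on $\{x=0\}$.

Let $w\ge1$, let $z=y/x^w$ for $x>0$, and let $a,b$ be polynomials. A direct computation gives
$$\operatorname{Jac}\big(x^qa(z),\,x^{q-1+w}b(z)\big)=x^{2q-2}\big(q\,ab'-(q-1+w)\,a'b\big).\tag{11}$$

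First apply this with $w=1$ to the homogeneous parts of $u,v$ of degree $q$. It shows that $ab'-a'b$ is a nonzero constant. After a linear change in the target, we have $\deg a<\deg b$. Then $ab'-a'b$ has degree $\deg a+\deg b-1$, so $\deg a=0$ and $\deg b=1$. After another linear change,
$$u=x^q+(\text{degree}<q),\qquad v=x^{q-1}y+(\text{degree}<q).$$

Suppose that $u$ involves $y$, or that $v$ has degree at least $2$ in $y$. Give $x,y$ the weights $1,w$, and increase $w$ from $1$. There is a first $w>1$ at which another monomial of $u$ reaches the weight of $x^q$, or another monomial of $v$ reaches the weight of $x^{q-1}y$.

For this $w$, the leading weighted parts are $x^qa(z)$ and $x^{q-1+w}b(z)$. The degrees $\alpha=\deg a$ and $\beta=\deg b$ satisfy
$$\beta\ge1,\qquad\alpha+\beta\ge2,\qquad\alpha w\le q.$$
The expression (11) is the part of $\operatorname{Jac}(u,v)$ of weight $2q-2$, so its bracket is constant. The coefficient of $z^{\alpha+\beta-1}$ must vanish, which gives $q\beta=(q-1+w)\alpha$. Thus $\alpha\ge1$, and
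$$0<\beta-\alpha=\frac{(w-1)\alpha}q\le\frac{w-1}w<1.$$
This is impossible for integers.

Hence $u=u(x)$ and $v=v_0(x)+v_1(x)y$, with $u'v_1=qx^{2q-2}$. Since $\deg v_1=q-1\ge1$, we get $v_1(0)=0$. So $f$ is constant on $\{x=0\}$ and is not exceptional. ∎

### 7.4. Proof of (c)

Put $r=q-1$. For $y\in\mathbb R^d$, write $x=y_d$ and define
$$f_j(y)=x^ry_j-y_{j+1}\quad(1\le j<d),\qquad f_d(y)=x^q.$$
Let $\nu$ be the image of the standard Gaussian measure under $f$.

The Jacobian matrix is triangular, with determinant $qx^D$. On $\{x=0\}$, the map does not depend on $y_1$, so it is not exceptional. Section 7.2 gives $s(\nu)\ge1/D$.

For the reverse inequality, let $z=f(y)$ and $\hat z=(z_1,\dots,z_{d-1})$. Telescoping gives
$$\Psi(x,\hat z):=x+\sum_{j=1}^{d-1}x^{r(d-1-j)}z_j=x^{r(d-1)}y_1.$$
Fix $\kappa\in(0,1)$ so small that $\partial_x\Psi\ge\frac12$ whenever $|x|\le1$ and all $|z_j|\le2\kappa$. For $t\le\kappa$, let
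$$B_t=\{y:\ |x|\le t,\ \ |y_j|\le\kappa\text{ for }j<d\}.$$
On $B_t$ we have $|z_j|\le2\kappa$ for $j<d$, and $|\Psi|\le t^{r(d-1)}$.

So if two points of $B_t$ have the same $\hat z$, their $x$-coordinates differ by at most $4t^{r(d-1)}$. Their values of $z_d=x^q$ then differ by at most $4qt^{rd}=4qt^D$. By Lemma 9,
$$t/C\le\nu(f(B_t))\le2\,\omega_\nu(4qt^D).$$
Hence $s(\nu)\le1/D$. ∎
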